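\documentclass{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{mainlem}[thm]{Main Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\newcommand{\forces}{\Vdash}
\newcommand{\re}{{\upharpoonright}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\cc}{{\mathfrak c}}
\newcommand{\qq}{{\mathfrak q}}
\newcommand{\dom}{{\mathrm{dom}}}
\newcommand{\supp}{{\mathrm{supp}}}
\newcommand{\sub}{\subseteq}
\newcommand{\sem}{\setminus}
\newcommand{\twoom}{2^\omega}
\newcommand{\twolom}{2^{<\omega}}

\title{Q$^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A set of reals is Q if each of its subsets is a relative $G_\delta$.
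Given $n\geq 1$ and $\kappa\geq\aleph_n$, we construct a model in which some set $X$ of size $\kappa$ has $X^n$ Q
and $X^{n+1}$ not Q, and in which no set of size $\aleph_{n+1}$ has an $(n+1)$-st power that is Q, or even a $\Delta$-set.
Both cardinal bounds are optimal. This proves a statement claimed by Fleissner in 1983 and answers two questions of
Carvalho and Rodrigues. We also determine all possibilities for the sizes of sets whose $n$-th power is Q,
simultaneously for all $n$.
\end{abstract}


\section{Introduction}

Call a space {\em Q} if all of its subsets are $G_\delta$. Call it {\em $\Delta$} if for each decreasing sequence
$(D_d : d\in\omega)$ of subsets with empty intersection there are open sets $O_d\supseteq D_d$ with empty intersection.
Uncountable sets of reals with these properties are known as {\em Q-sets} and {\em $\Delta$-sets}.
Q implies $\Delta$, and both properties pass from a space to any space admitting a continuous injection into it.
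Our reals are the elements of $\twoom$. Nothing is lost by this, since every separable metrizable space is a
one-to-one continuous image of a subspace of $\twoom$.

Martin's Axiom makes all sets of reals of size below $\cc$, and hence all their finite powers, Q~\cite{MS70}.
In ZFC, Przymusi\'nski~\cite{Pr80} obtained from any Q-set a {\em strong} Q-set, that is, one whose finite powers are all Q.
His set has size $\aleph_1$. Fleissner~\cite{Fl83} claimed that this restriction is necessary: consistently, a Q-set of size
$\aleph_2$ exists although no set of reals of that size has a square which is Q. Miller~\cite{Mi07} refuted the proof, and the statement
seems to have been open since. Brendle~\cite{Br16} then built, for any uncountable $\kappa$, a model containing one particular
Q-set of size $\kappa$ whose square is not Q. Carvalho and Rodrigues~\cite{CR23} improved ``not Q'' to ``not $\Delta$'' and proved the analogue of
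Przymusi\'nski's theorem for $\Delta$-sets. They asked, for both properties, whether $X^n$ can have the property while $X^{n+1}$ does not for some $n\geq2$,
and whether the property passes from $X^2$ to all finite powers~\cite[Questions 4.1 and 4.2]{CR23}.

We prove:

\begin{thmA}
Assume GCH. Let $n\geq 1$ and let $\kappa\geq\aleph_n$ be a cardinal. In some ccc extension the following hold.

{\rm (i)} There is a set of reals $X$ of size $\kappa$ such that $X^n$ is Q and $X^{n+1}$ is not $\Delta$.

{\rm (ii)} If $Y$ is any set of reals of size at least $\aleph_{n+1}$, then $Y^{n+1}$ is not $\Delta$.
In fact, no product $Y_1\times\dots\times Y_{n+1}$ of sets of reals with $|Y_i|\geq\aleph_i$ is $\Delta$.
\end{thmA}

For $n=1$, part (i) is the result of~\cite{Br16} and~\cite{CR23}, and together with part (ii) for $\kappa=\aleph_2$ it gives Fleissner's statement.
With larger $\kappa$ we see that Q-sets can be arbitrarily large while all strong Q-sets have size $\aleph_1$.
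The cases $n\geq2$ answer both questions from~\cite{CR23}. Neither $\aleph_n$ nor $\aleph_{n+1}$ can be lowered, as an extension of Przymusi\'nski's theorem shows:

\begin{thmB}
Let $n\geq1$ and let $X$ be a set of reals such that $X^n$ is Q.

{\rm (i)} If $|X|<\aleph_n$, then all finite powers of $X$ are Q.

{\rm (ii)} If $|X|=\aleph_n$, then all finite powers of some set of reals of size $\aleph_n$ are Q.

\noindent The same is true with $\Delta$ in place of Q throughout.
\end{thmB}

Let $\qq(n)$ be the least cardinal $\lambda$ such that no set of reals of size $\lambda$ has an $n$-th power which is Q,
and define $\qq_\Delta(n)$ likewise. Thus $\qq(1)$ is the cardinal $\qq$ of~\cite{BMZ13}. We can say exactly which sequences arise in this way.

\begin{thmC}
Call a sequence of cardinals $(\lambda_n:n\geq1)$ {\em admissible} if, for all $n$,
\begin{itemize}
\item $\lambda_n$ has uncountable cofinality, and
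\item either $\lambda_{n+1}=\lambda_n$ or $\aleph_{n+1}\leq\lambda_{n+1}<\lambda_n$.
\end{itemize}
The sequences $(\qq(n):n\geq1)$ and $(\qq_\Delta(n):n\geq1)$ are admissible. Conversely, if GCH holds and $(\lambda_n:n\geq 1)$ is admissible,
then some ccc extension satisfies $\qq(n)=\qq_\Delta(n)=\lambda_n$ for all $n$.
\end{thmC}

For Theorem~A we add many Cohen reals, let $X$ consist of the first $\kappa$ of them, and iteratively make the subsets of $X^n$ relative $G_\delta$ sets.
The finitary presentation of the iteration is adapted from~\cite{Br16}, and so is the device of copying Cohen information from one coordinate
to another, which underlies Lemma~\ref{transfer}. The idea of using a generic witness for the failure of $\Delta$ is from~\cite{CR23}.
We keep the spare Cohen reals out of the generic $G_\delta$ sets, as Fleissner and Miller~\cite{FM80} do with the rationals, and use them as targets for copying.
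This is what allows us to treat arbitrary sets $Y$ of the extension. We attach a Cohen real to each point of $Y^{n+1}$, and we find a point whose Cohen real
can be altered without affecting the relevant information about $n$-tuples. These Cohen reals are chosen after $Y$. Hence there is no conflict
with~\cite{Mi07}, where a set of reals is built to make a relation given in advance $G_\delta$.
The borderline case $\kappa=\aleph_n$ of part (i) needs a separate reflection argument.


\section{Proof of Theorem A}

We work over a ground model $V$ of GCH, in enough generality to cover Theorem~C as well. Fix a non-increasing sequence $(\lambda_m:m\geq1)$ of cardinals of uncountable
cofinality, not necessarily admissible, and a regular cardinal $\theta$ larger than $\lambda_1$ and $\aleph_\omega$.
For an ordinal $\mu$ and $m\in\omega$, $\mu^m$ denotes the set of $m$-tuples from $\mu$. Functions on ordinals act on tuples entry by entry.
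For $\bar\sigma\in(\twolom)^m$ let $[\bar\sigma]=[\sigma_1]\times\dots\times[\sigma_m]$.

By recursion we define partial orders $\PP_\gamma$, $\gamma\leq\theta$. Once $\PP_\gamma$ is known, where $\gamma<\theta$, we choose
\begin{itemize}
\item an integer $m_\gamma\geq1$, a cardinal $\mu_\gamma<\lambda_{m_\gamma}$, and a $\PP_\gamma$-name $\dot A_\gamma$ for a subset of $\mu_\gamma^{m_\gamma}$;
\item for each $\bar\xi\in\theta^{m_\gamma}$, a set $W_{\gamma,\bar\xi}\sub\PP_\gamma$ which is maximal among the antichains of conditions forcing
$\bar\xi\notin\dot A_\gamma$. If $\bar\xi\notin\mu_\gamma^{m_\gamma}$, we let $W_{\gamma,\bar\xi}$ consist of the trivial condition.
\end{itemize}
A {\em box of stage $\gamma$} is a triple $(\gamma,j,\bar\sigma)$ with $j\in\omega$ and $\bar\sigma\in(\twolom)^{m_\gamma}$.
A {\em promise of stage $\gamma$} is a triple $(\gamma,j,\bar\xi)$ with $j\in\omega$ and $\bar\xi\in\theta^{m_\gamma}$; the $\xi_i$ are its {\em entries}.
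The box will put $[\bar\sigma]$ into an open set $U_{\gamma,j}$, and the promise will keep the tuple of Cohen reals indexed by $\bar\xi$ out of this set.

Consider triples $p=(s^p,B^p,P^p)$ where $s^p:\theta\to\twolom$ has only finitely many nonempty values, $B^p$ is a finite set of boxes,
and $P^p$ is a finite set of promises. Put $q\leq p$ if $s^q(\xi)\supseteq s^p(\xi)$ for all $\xi$, $B^q\supseteq B^p$, and $P^q\supseteq P^p$.
Such a triple $p$ belongs to $\PP_\delta$ if all its boxes and promises have stage less than $\delta$ and
\begin{itemize}
\item[(P1)] if $(\gamma,j,\bar\sigma)\in B^p$ and $(\gamma,j,\bar\xi)\in P^p$, then $\sigma_i$ and $s^p(\xi_i)$ are incompatible for some $i$;
\item[(P2)] if $(\gamma,j,\bar\xi)\in P^p$, then $p\leq w$ for some $w\in W_{\gamma,\bar\xi}$.
\end{itemize}
Let $\PP=\PP_\theta$. Write $\supp(p)$ for the set of stages occurring in $p$, and $F^p$ for the finite set of those $\xi$ which either have
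$s^p(\xi)\neq\emptyset$ or are entries of promises of $p$. Lengthening finitely many values of $s^p$ always results in a condition.
Also, if (P2) holds for a given promise in $p$, it holds for this promise in any triple $q\leq p$.

Let $\gamma<\delta$ and $p\in\PP_\delta$. Deleting the boxes and promises of stage at least $\gamma$ gives $p\re\gamma\in\PP_\gamma$.
If $q\in\PP_\gamma$ extends $p\re\gamma$, then $(s^q,B^q\cup B^p,P^q\cup P^p)$ is a condition below $p$ and $q$.
It follows that $\PP_\gamma$ is a complete suborder of $\PP_\delta$.

The {\em trace} of $p$ is the finite function $h^p$ on $(\{0\}\times F^p)\cup(\{1\}\times\supp(p))$ given by
\[ h^p(0,\xi)=s^p(\xi),\qquad h^p(1,\gamma)=\{(j,\bar\sigma):(\gamma,j,\bar\sigma)\in B^p\}. \]
Its values are hereditarily finite.

\begin{lem}\label{join}
If $p_0,\dots,p_l\in\PP_\delta$ and $h=\bigcup_i h^{p_i}$ is a function, then the $p_i$ have a common extension in $\PP_\delta$ with trace $h$.
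\end{lem}

\begin{proof}
Let $s^q(\xi)=h(0,\xi)$ where this is defined, and $s^q(\xi)=\emptyset$ elsewhere. Let $B^q=\bigcup_iB^{p_i}$ and $P^q=\bigcup_iP^{p_i}$.
Then $q\leq p_i$ for all $i$, and (P2) follows. If a promise of stage $\gamma$ comes from $p_i$, then all boxes of $q$ of stage $\gamma$
belong to $p_i$, because $h$ is a function. This gives (P1).
\end{proof}

Applying the $\Delta$-system lemma to the domains of the traces, we get:

\begin{cor}
All $\PP_\delta$ are ccc. In particular, all $W_{\gamma,\bar\xi}$ are countable.
\end{cor}

Since $|\PP|=\theta=\theta^{<\theta}$, the usual book-keeping lets us arrange that for all $m\geq1$ and all cardinals $\mu<\lambda_m$,
each nice $\PP$-name for a subset of $\mu^m$ is $\dot A_\gamma$ for some $\gamma$ with $m_\gamma=m$ and $\mu_\gamma=\mu$.

Given a $\PP$-generic filter $G$, let $c_\xi=\bigcup\{s^p(\xi):p\in G\}$. These are distinct Cohen reals. Put $C_\mu=\{c_\xi:\xi<\mu\}$,
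write $c_{\bar\xi}$ for the tuple of the $c_{\xi_i}$, and let
\[ U_{\gamma,j}=\bigcup\{[\bar\sigma]:(\gamma,j,\bar\sigma)\in B^p\mbox{ for some }p\in G\}. \]

\begin{lem}
In $V[G]$, for all $\gamma<\theta$ and $\bar\xi\in\theta^{m_\gamma}$, we have $\bar\xi\in A_\gamma$ iff $c_{\bar\xi}\in\bigcap_jU_{\gamma,j}$.
\end{lem}

\begin{proof}
Suppose $p\forces\bar\xi\in\dot A_\gamma$, and let $j\in\omega$. By (P2), $(\gamma,j,\bar\xi)\notin P^p$.
Lengthen $s^p$ to $s$ so that the values at the members of $F^p\cup\{\xi_1,\dots,\xi_{m_\gamma}\}$ are pairwise incompatible,
and add the box $(\gamma,j,s(\bar\xi))$. Any $(\gamma,j,\bar\eta)\in P^p$ has $\eta_i\neq\xi_i$ for some $i$, so the result is a condition.
It forces $\dot c_{\bar\xi}\in\dot U_{\gamma,j}$, and the forward implication follows by density.

If $\bar\xi\notin A_\gamma$, some $w\in W_{\gamma,\bar\xi}$ lies in $G$. To any $p\leq w$ we may add a promise $(\gamma,j,\bar\xi)$
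where $j$ does not occur in $B^p$. So a member of $G$ contains such a promise, and $c_{\bar\xi}\notin U_{\gamma,j}$ by (P1).
\end{proof}

\begin{cor}\label{isQ}
In $V[G]$, $(C_\mu)^m$ is Q for all $m\geq1$ and all cardinals $\mu<\lambda_m$.
\end{cor}

We turn to the negative results. The next lemma carries information obtained below a condition $p'$ back to a condition $p$
which resembles $p'$ but may be incompatible with it.

\begin{lem}\label{transfer}
Let $K,\Gamma\sub\theta$, and let $\pi:K\to\theta$ move only finitely many points. Assume $p,p'\in\PP$ satisfy:
\begin{itemize}
\item[{\rm (a)}] $s^p(\xi)\sub s^{p'}(\pi(\xi))$ for all $\xi\in K$;
\item[{\rm (b)}] for $\gamma\in\supp(p)$, the conditions $p$ and $p'$ have the same boxes of stage $\gamma$;
\item[{\rm (c)}] if $(\gamma,j,\bar\xi)\in P^p$, $\gamma\in\Gamma$, $\bar\xi\in K^{m_\gamma}$ and $\pi(\bar\xi)\in\mu_\gamma^{m_\gamma}$,
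then $(\gamma,j,\pi(\bar\xi))\in P^{p'}$.
\end{itemize}
Call $r\in\PP$ {\em fixed} if $\supp(r)\sub\Gamma$ and $F^r\sub\{\xi\in K:\pi(\xi)=\xi\}$. Then there is $p''\leq p'$ with the following property.
Whenever $r_0,\dots,r_l$ are fixed and $\tilde p\in\PP$ extends $p'',r_0,\dots,r_l$, there is $q\in\PP$ extending $p,r_0,\dots,r_l$ such that
$s^q(\xi)=s^{\tilde p}(\pi(\xi))$ for all $\xi\in K$.
\end{lem}

\begin{proof}
Extend $\pi$ to $\psi:\theta\to\theta$ by mapping $F^p\sem K$ injectively into $\theta\sem(\lambda_1\cup F^{p'})$ and fixing all remaining points.
Obtain $p''$ from $p'$ by setting $s^{p''}(\psi(\xi))=s^p(\xi)$ for $\xi\in F^p\sem K$, and by adding $(\gamma,j,\psi(\bar\xi))$ for
each $(\gamma,j,\bar\xi)\in P^p$ with $\gamma\in\Gamma$. Then $p''\leq p'$ and, using (a),
\begin{equation}\label{copy}
s^p(\xi)\sub s^{p''}(\psi(\xi))\quad\mbox{for all }\xi<\theta.
\end{equation}
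To see that $p''$ is a condition we need only look at the added promises $(\gamma,j,\psi(\bar\xi))$.
By (b), any box of $p''$ of stage $\gamma$ is a box of $p$, so (P1) follows from~(\ref{copy}) and (P1) for $p$.
If $\psi(\bar\xi)\notin\mu_\gamma^{m_\gamma}$, then (P2) is trivial. Otherwise $\bar\xi\in K^{m_\gamma}$, because $\mu_\gamma<\lambda_1$,
and by (c) the promise was already in $p'$.

Given $\tilde p$ and the $r_i$, let
\[ q=\Bigl(s^{\tilde p}\circ\psi,\; B^p\cup\bigcup_iB^{r_i},\; P^p\cup\bigcup_iP^{r_i}\Bigr). \]
As $\psi$ moves finitely many points, $s^q$ has finitely many nonempty values. We have $q\leq p$ by~(\ref{copy}), and $q\leq r_i$ because $\psi$ is the identity on $F^{r_i}$.
Thus (P2) holds. For (P1), let $(\gamma,j,\bar\sigma)\in B^q$ and $(\gamma,j,\bar\xi)\in P^q$. If $\gamma\notin\Gamma$, both come from $p$, and we are done.
If $\gamma\in\Gamma$, then $(\gamma,j,\bar\sigma)\in B^{\tilde p}$ and $(\gamma,j,\psi(\bar\xi))\in P^{\tilde p}$, whether they come from $p$ or from one of $r_0,\dots,r_l$.
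Hence some $\sigma_i$ is incompatible with $s^{\tilde p}(\psi(\xi_i))=s^q(\xi_i)$.
\end{proof}

Next we record the Cohen coordinates on which a promise depends. By recursion on the stages, define
\begin{align*}
I(\gamma,\bar\xi)&=\{\xi_1,\dots,\xi_{m_\gamma}\}\cup\bigcup\{I(w):w\in W_{\gamma,\bar\xi}\},\\
I(p)&=F^p\cup\bigcup\{I(\gamma,\bar\xi):(\gamma,j,\bar\xi)\in P^p\mbox{ for some }j\}.
\end{align*}
This is legitimate since $W_{\gamma,\bar\xi}\sub\PP_\gamma$, and by induction all these sets are countable.

\begin{lem}\label{erase}
Let $p\in\PP$, $\varepsilon<\theta$ and $\tau\in\twolom$. Obtain $p'$ from $p$ by replacing $s^p(\varepsilon)$ with $\tau$ and deleting all promises
$(\gamma,j,\bar\xi)$ with $\varepsilon\in I(\gamma,\bar\xi)$. Then $p'\in\PP$.
\end{lem}

\begin{proof}
Let $(\gamma,j,\bar\xi)$ be a surviving promise. Since $\varepsilon$ is not among its entries, (P1) still holds for it.
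Take $w\in W_{\gamma,\bar\xi}$ with $p\leq w$. Then $\varepsilon\notin I(w)$. So $s^w(\varepsilon)=\emptyset$ and all promises of $w$ survive, whence $p'\leq w$.
\end{proof}

For $R\sub\PP$ let $F^R=\bigcup_{r\in R}F^r$ and $\supp(R)=\bigcup_{r\in R}\supp(r)$. Let $0^d$ be the sequence of $d$ zeros.

\begin{mainlem}\label{global}
Let $n\geq1$. In $V[G]$, if $Y_1,\dots,Y_n\sub\twoom$ satisfy $|Y_i|\geq\aleph_i$ for all $i$ and $|Y_n|\geq\lambda_n$, then $Y_1\times\dots\times Y_n$ is not $\Delta$.
\end{mainlem}

\begin{proof}
Put $\nu_i=\aleph_i$ for $1\leq i<n$ and $\nu_n=\max\{\aleph_n,\lambda_n\}$. We may assume $|Y_i|=\nu_i$.
Let $(\dot y^i_\alpha:\alpha<\nu_i)$ name an enumeration of $Y_i$, chosen so that every condition forces it to be a one-to-one sequence of reals.
Work in $V$. Let $R^i_\alpha\sub\PP$ be a countable set which includes, for each $l$, a maximal antichain deciding $\dot y^i_\alpha\re l$.
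The union of all the sets
\[ F^{R^i_\alpha}\quad\mbox{and}\quad I(\gamma,\bar\xi),\qquad\mbox{for }1\leq i\leq n,\ \alpha<\nu_i,\ \gamma\in\supp(R^i_\alpha),\ \bar\xi\in\mu_\gamma^{m_\gamma}, \]
has size less than $\theta$. Choose an injection $e:\nu_1\times\dots\times\nu_n\to\theta$ whose range misses this union.
Write $\dot y_{\bar\alpha}=(\dot y^1_{\alpha_1},\dots,\dot y^n_{\alpha_n})$ and
\[ \dot D_d=\{\dot y_{\bar\alpha}:0^d\sub\dot c_{e(\bar\alpha)}\}. \]
These sets are forced to decrease and to have empty intersection. Let $\dot O_d$, $d\in\omega$, be any names forced to be open subsets of $(\twoom)^n$
with $\dot D_d\sub\dot O_d$. It is enough to find $\bar\alpha$ such that $\forces\dot y_{\bar\alpha}\in\bigcap_d\dot O_d$.

Let $R\sub\PP$ be a countable set which includes, for all $d$ and $\bar\sigma$, a maximal antichain deciding whether $[\bar\sigma]\sub\dot O_d$.
Put $R_{\bar\alpha}=R\cup R^1_{\alpha_1}\cup\dots\cup R^n_{\alpha_n}$.

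\begin{claim}\label{free}
There is $\bar\alpha$ such that, with $K=F^{R_{\bar\alpha}}$ and $\Gamma=\supp(R_{\bar\alpha})$, we have $e(\bar\alpha)\notin K$, and
$e(\bar\alpha)\notin I(\gamma,\bar\xi)$ whenever $\gamma\in\Gamma$ and $\bar\xi\in(K\cap\mu_\gamma)^{m_\gamma}$.
\end{claim}

\begin{proof}
Let $I^*$ be the union of $F^R$ and of all $I(\gamma,\bar\xi)$ with $\gamma\in\supp(R)$, $m_\gamma\geq n$ and $\bar\xi\in\mu_\gamma^{m_\gamma}$.
There are countably many such $\gamma$, and each has $\mu_\gamma<\lambda_n$. Since $\lambda_n$ has uncountable cofinality, $|I^*|<\lambda_n$.
For $1\leq i\leq n$ and $u=(\alpha_l:l\neq i)$, let $I_i(u)$ be the union of all $I(\gamma,\bar\xi)$ where $\gamma\in\supp(R)$ and
the entries of $\bar\xi$ lie in $F^R\cup\bigcup_{l\neq i}F^{R^l_{\alpha_l}}$. This set is countable.

We pick $\alpha_n,\alpha_{n-1},\dots,\alpha_1$ in this order. When $\alpha_i$ is to be picked, at most $\aleph_{i-1}$ tuples
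$u\in\prod_{l\neq i}\nu_l$ agree with the earlier choices. Let $Z_i$ be the union of the corresponding sets $I_i(u)$, together with $I^*$ if $i=n$.
Then $|Z_i|<\nu_i$, so we can take $\alpha_i<\nu_i$ which is not the $i$-th entry of any tuple in $e^{-1}[Z_i]$.
In the end, $\varepsilon=e(\bar\alpha)$ lies neither in $I^*$ nor in any $I_i((\alpha_l:l\neq i))$.

By the choice of $e$ and because $F^R\sub I^*$, we have $\varepsilon\notin K$. Let $\gamma\in\Gamma$ and $\bar\xi\in(K\cap\mu_\gamma)^{m_\gamma}$.
If $\gamma\notin\supp(R)$, then $\varepsilon\notin I(\gamma,\bar\xi)$ by the choice of $e$.
If $\gamma\in\supp(R)$ and $m_\gamma\geq n$, then $I(\gamma,\bar\xi)\sub I^*$. Finally, if $\gamma\in\supp(R)$ and $m_\gamma<n$, then the entries of $\bar\xi$ are covered by $F^R$ and
fewer than $n$ of the sets $F^{R^l_{\alpha_l}}$. So $I(\gamma,\bar\xi)\sub I_i((\alpha_l:l\neq i))$ for some $i$.
\end{proof}

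Fix $\bar\alpha$, $K$ and $\Gamma$ as in the claim. Let $p\in\PP$ and $d\in\omega$ be arbitrary. Let $p'$ be given by Lemma~\ref{erase} for $\varepsilon=e(\bar\alpha)$ and $\tau=0^d$.
By Claim~\ref{free}, the hypotheses of Lemma~\ref{transfer} hold with $\pi$ the identity on $K$. Let $p''\leq p'$ be as in that lemma.
As $p'\forces\dot y_{\bar\alpha}\in\dot D_d$, there are $\tilde p\leq p''$ and $\bar\sigma$ with
\[ \tilde p\forces\dot y_{\bar\alpha}\in[\bar\sigma]\sub\dot O_d. \]
Extending $\tilde p$, we may assume that it lies below some $r_0\in R$ forcing $[\bar\sigma]\sub\dot O_d$ and, for $1\leq i\leq n$,
below some $r_i\in R^i_{\alpha_i}$ forcing $\sigma_i\sub\dot y^i_{\alpha_i}$. All of $r_0,\dots,r_n$ are fixed. So there is
$q\leq p,r_0,\dots,r_n$, and $q\forces\dot y_{\bar\alpha}\in\dot O_d$. By density, $\forces\dot y_{\bar\alpha}\in\bigcap_d\dot O_d$.
\end{proof}

For an $(n+1)$-st power, Main Lemma~\ref{global} needs a set of size $\aleph_{n+1}$. To handle $C_{\omega_n}$ we replace Claim~\ref{free} by the following
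consequence of GCH. The choice of the $\alpha_k$ in its proof is modelled on the elementary submodel proof of the Erd\H os--Rado theorem.
Fix a sufficiently large regular cardinal $\chi$.

\begin{lem}\label{reflect}
Let $n\geq1$, let $M\prec H(\chi)$ be countable, and let $\FF$ be the set of functions in $M$ with domain $\omega_n^{n-1}\times\omega_1$.
There are distinct ordinals $\alpha_1,\dots,\alpha_n<\omega_n$ and $\beta<\omega_1$, none of them in $M$, with the following properties.
Here $u_k$ denotes $(\alpha_1,\dots,\alpha_n)$ with $\alpha_k$ omitted.

{\rm (i)} $f(u_k,\zeta)\neq\alpha_k$ for all $f\in\FF$, all $k$, and all $\zeta<\beta$.

{\rm (ii)} For each finite $\FF_0\sub\FF$ and each finite set $E$ there are infinitely many $\beta'\in[\omega,\beta)$ such that,
for all $f,g\in\FF_0$, all $k,l$, and all $a\in E$,
\begin{align}
f(u_k,\beta')=g(u_l,\beta')\;&\Longleftrightarrow\;f(u_k,\beta)=g(u_l,\beta),\label{eq1}\\
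f(u_k,\beta')=a\;&\Longrightarrow\;f(u_k,\beta)=a.\label{eq2}
\end{align}
\end{lem}

\begin{proof}
For $k=n,n-1,\dots,1$ we choose first $N_k\prec H(\chi)$ of size $\aleph_{k-1}$ and then $\alpha_k$.
The model $N_k$ has $M$ and all $N_l$ and $\alpha_l$, $l>k$, as elements. If $k\geq2$, we use GCH to make it closed under sequences of length $\omega_{k-2}$;
in particular $\omega_1\sub N_k$. If $k=1$, we first take a countable $L\prec H(\chi)$ having $M$ and all $N_l$ and $\alpha_l$, $l>1$, as elements,
put $\beta=L\cap\omega_1$, and require $L\in N_1$. Thus $M\cup(\beta+1)\sub N_k$ for all $k$.

Let $\alpha_n\in\omega_n\sem N_n$ be arbitrary. For $k<n$, take $\alpha_k\in\omega_n\cap N_{k+1}$ such that
\begin{equation}\label{type}
\alpha_k\in S\;\Longleftrightarrow\;\alpha_{k+1}\in S\qquad\mbox{for all }S\sub\omega_n\mbox{ with }S\in N_k\cap N_{k+1}.
\end{equation}
This is possible: the family of those $S$ as in~(\ref{type}) which contain $\alpha_{k+1}$ belongs to $N_{k+1}$ by closure, so its intersection, being nonempty, meets $N_{k+1}$.
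Any ordinal in this intersection satisfies~(\ref{type}), as we may pass to complements.

We have $\alpha_j\in N_k$ whenever $j\neq k$. For $j>k$ and for $j=k-1$ this holds by construction. For $j<k-1$ it follows by downward induction on $j$,
applying~(\ref{type}) to $N_k\cap\omega_n\in N_j\cap N_{j+1}$. On the other hand $\alpha_k\notin N_k$, by downward induction on $k$: if $k<n$ and $\alpha_k\in N_k$,
then~(\ref{type}) for $S=\{\alpha_k\}$ yields $\alpha_{k+1}=\alpha_k\in N_{k+1}$.
Hence $\alpha_1,\dots,\alpha_n,\beta$ are distinct and lie outside $M$. Also (i) holds, since $f(u_k,\zeta)\in N_k$.

The tuples $u_k$ and $u_{k+1}$ differ only in the $k$-th place, where they have $\alpha_{k+1}$ and $\alpha_k$, and their other entries lie in $N_k\cap N_{k+1}$.
Repeated use of~(\ref{type}) therefore gives, for $k\leq l$,
\begin{equation}\label{faces}
u_k\in S\;\Longleftrightarrow\;u_l\in S\qquad\mbox{for all }S\sub\omega_n^{n-1}\mbox{ with }S\in N_k\cap\dots\cap N_l.
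\end{equation}

Call a set {\em tame} if it is $Z\cap(\beta+1)$ for some $Z\sub\omega_1$ with $Z\in L$. The tame sets form an algebra of subsets of $\beta+1$.
By elementarity of $L$, a tame set containing $\beta$ is unbounded in $\beta$.
Suppose $T\sub\omega_n^{n-1}\times\omega_1$ is definable in $H(\chi)$ from parameters in $M\cup\beta\cup\{N_{k+1},\dots,N_n\}$.
Then $T\in L\cap N_1\cap\dots\cap N_k$, and~(\ref{faces}) shows that
\begin{equation}\label{tame}
\{\zeta\leq\beta:(u_k,\zeta)\in T\}=\{\zeta\leq\beta:(u_1,\zeta)\in T\}.
\end{equation}
This set is tame because $u_1\in L$.

\begin{claim}\label{equal}
For all $f,g\in\FF$ and all $k,l$, the set $\{\zeta\leq\beta:f(u_k,\zeta)=g(u_l,\zeta)\}$ is tame.
\end{claim}

\begin{proof}
For $k=l$ this is a case of~(\ref{tame}), so assume $k<l$. For $v\in\omega_n^{n-1}$ and $\eta<\omega_n$, let $v[\eta]$ be $v$ with its $k$-th entry replaced by $\eta$.
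Let $v\langle\eta\rangle$ result from inserting $\eta$ into $v$ as a new $k$-th entry and then deleting the $l$-th entry of the $n$-tuple so obtained.
Thus $u_k\langle\eta\rangle=u_l[\eta]$ and $u_l[\alpha_k]=u_l$. Let $T$ be the set of all $(v,\zeta)$ for which some $\eta\in\omega_n\cap N_{k+1}\cap\dots\cap N_l$ satisfies
\[ f(v,\zeta)=g(v\langle\eta\rangle,\zeta)\quad\mbox{and}\quad g(v[\eta],\zeta)=g(v,\zeta). \]
By~(\ref{tame}) it suffices to show, for $\zeta\leq\beta$, that $f(u_k,\zeta)=g(u_l,\zeta)$ iff $(u_k,\zeta)\in T$.
Observe that for $\eta\in\omega_n\cap N_k\cap\dots\cap N_l$, (\ref{faces}) gives
\begin{equation}\label{swap}
g(u_k[\eta],\zeta)=g(u_k,\zeta)\;\Longleftrightarrow\;g(u_l[\eta],\zeta)=g(u_l,\zeta).
\end{equation}

Assume $f(u_k,\zeta)=g(u_l,\zeta)$. Then some $\eta\in\omega_n\cap N_{k+1}\cap\dots\cap N_l$, namely $\alpha_k$, satisfies $f(u_k,\zeta)=g(u_k\langle\eta\rangle,\zeta)$.
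All parameters of this statement lie in $N_k$, so there is such an $\eta$ in $N_k$. For this $\eta$ the right side of~(\ref{swap}) holds. Hence so does the left side, and $(u_k,\zeta)\in T$.

Conversely, if $(u_k,\zeta)\in T$, then by elementarity there is a witness $\eta$ in $N_k$. By~(\ref{swap}),
$f(u_k,\zeta)=g(u_l[\eta],\zeta)=g(u_l,\zeta)$.
\end{proof}

Now let $\FF_0$ and $E$ be given. Collect the sets from Claim~\ref{equal} for $f,g\in\FF_0$. Add all those sets
$\{\zeta\leq\beta:f(u_k,\zeta)=a\}$, with $f\in\FF_0$ and $a\in E$, which have a member $\zeta_0<\beta$. These are tame by~(\ref{tame}),
being defined by the equation $f(u_k,\zeta)=f(u_k,\zeta_0)$. The ordinals which belong to exactly the same of these finitely many sets as $\beta$
form a tame set containing $\beta$. It is unbounded in the limit ordinal $\beta>\omega$, and its members $\beta'<\beta$ satisfy~(\ref{eq1}) and~(\ref{eq2}).
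\end{proof}

\begin{mainlem}\label{local}
Let $n\geq1$ and assume $\lambda_{n+1}=\aleph_1$. In $V[G]$, the space $(C_{\omega_n})^n\times C_{\omega_1}$ is not $\Delta$.
\end{mainlem}

\begin{proof}
Work in $V$. Fix an injection $e:\omega_n^n\times\omega_1\to\theta$ and let
\[ \dot D_d=\{(\dot c_{\bar\alpha},\dot c_\beta):0^d\sub\dot c_{e(\bar\alpha,\beta)}\}. \]
Again this is forced to be a decreasing sequence with empty intersection. Let the $\dot O_d$ be forced to be open subsets of $(\twoom)^{n+1}$ with $\dot D_d\sub\dot O_d$.
Let $R$ be a countable set including maximal antichains which decide the statements $[\bar\sigma]\sub\dot O_d$.
Take a countable $M\prec H(\chi)$ having $\theta$, $\PP$, $e$, $R$ and the function $(\gamma,\bar\xi)\mapsto W_{\gamma,\bar\xi}$ as elements.
Let $\FF$, $\bar\alpha$, $\beta$ and the $u_k$ be as in Lemma~\ref{reflect}. We show that $\forces(\dot c_{\bar\alpha},\dot c_\beta)\in\bigcap_d\dot O_d$.
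So fix $p\in\PP$ and $d\in\omega$. Put $\Gamma=M\cap\theta$ and $K=\Gamma\cup\{\alpha_1,\dots,\alpha_n,\beta\}$.

\begin{claim}\label{shift}
There are $\beta'<\omega_1$ and $p'\in\PP$ such that $s^{p'}(e(\bar\alpha,\beta'))=0^d$ and the hypotheses of Lemma~\ref{transfer} hold for the map $\pi$ which
sends $\beta$ to $\beta'$ and fixes the rest of $K$.
\end{claim}

\begin{proof}
For $1\leq k\leq n$ let $M_k=\{f(u_k,\beta):f\in\FF\}$. By the Tarski--Vaught test this is an elementary submodel of $H(\chi)$. It includes $M$ and contains $u_k$ and $\beta$.
Let $p_k$ have the boxes $B^p\cap M_k$ and the promises $P^p\cap M_k$, with $s^{p_k}$ equal to $s^p$ on $M_k\cap\theta$ and empty elsewhere.
Then (P1) holds for $p_k$. If $(\gamma,j,\bar\xi)\in P^{p_k}$, then the countable set $W_{\gamma,\bar\xi}$ is included in $M_k$, so any $w\in W_{\gamma,\bar\xi}$ with $p\leq w$ also has $p_k\leq w$.
Hence $p_k\in\PP\cap M_k$. A box lies in $M_k$ iff its stage does, and so $h^{p_k}\sub h^p$.

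Choose $t_k\in\FF$, finitely many $f_{k,i}\in\FF$, and hereditarily finite sets $b_{k,i}$ such that
\[ p_k=t_k(u_k,\beta)\quad\mbox{and}\quad h^{p_k}=\{(f_{k,i}(u_k,\beta),b_{k,i}):i<i_k\}. \]
Let $S_k$ be the set of all $(v,\zeta)\in\omega_n^{n-1}\times\omega_1$ such that
\begin{itemize}
\item $t_k(v,\zeta)$ is a condition with trace $\{(f_{k,i}(v,\zeta),b_{k,i}):i<i_k\}$;
\item $s^{t_k(v,\zeta)}(\zeta)=s^p(\beta)$;
\item for each promise of $p$ with stage in $\Gamma$ and entries in $K\sem\{\alpha_k\}$, the condition $t_k(v,\zeta)$ contains the promise obtained by
replacing $\beta$ with $\zeta$ and each entry of $u_k$ with the corresponding entry of $v$.
\end{itemize}
This definition uses finitely many parameters, all from $M$. So $S_k\in M$, and clearly $(u_k,\beta)\in S_k$.

Let $\FF_0$ consist of all $f_{k,i}$, the characteristic functions of the $S_k$, and the constant function $1$. Let $E=\dom(h^p)$.
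Among the infinitely many $\beta'$ provided by Lemma~\ref{reflect}~(ii), pick one for which $\varepsilon=e(\bar\alpha,\beta')$ is not in $F^p$.
By~(\ref{eq1}), $(u_k,\beta')\in S_k$ for all $k$. Put $p_k'=t_k(u_k,\beta')$.

The union of the traces of $p,p_1',\dots,p_n'$ is a function. Indeed, if $f_{k,i}(u_k,\beta')=f_{l,i'}(u_l,\beta')$, then the same equation holds at $\beta$ by~(\ref{eq1}),
and $b_{k,i}=b_{l,i'}$ since $h^{p_k},h^{p_l}\sub h^p$. If $f_{k,i}(u_k,\beta')=a\in\dom(h^p)$, then $f_{k,i}(u_k,\beta)=a$ by~(\ref{eq2}), and $b_{k,i}=h^p(a)$.
Let $p^*$ be the common extension given by Lemma~\ref{join}.

If $\varepsilon$ belonged to some $F^{p_k'}$, we would have $f_{k,i}(u_k,\beta')=(0,e(\bar\alpha,\beta'))$ for some $i$. As $e\in M$ is injective, this would give $f\in\FF$ with
$f(u_k,\beta')=\alpha_k$, contrary to Lemma~\ref{reflect}~(i). Hence $\varepsilon\notin F^{p^*}$, and we obtain $p'\leq p^*$ by setting $s^{p'}(\varepsilon)=0^d$.

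Hypothesis (a) holds because $p'\leq p$ and $s^{p_1'}(\beta')=s^p(\beta)$. Hypothesis (b) holds because $h^p\sub h^{p^*}$.
Let $(\gamma,j,\bar\xi)$ be a promise as in (c). If $\beta$ is not one of its entries, it is unchanged by $\pi$ and belongs to $p'$.
Otherwise $\omega\leq\beta'<\mu_\gamma$. Then the cardinal $\mu_\gamma$ is uncountable, and $\lambda_{n+1}=\aleph_1$ implies $m_\gamma\leq n$.
Since $\beta$ is an entry, some $\alpha_k$ is not. By the definition of $S_k$, $(\gamma,j,\pi(\bar\xi))\in P^{p_k'}\sub P^{p'}$.
\end{proof}

Let $p''\leq p'$ be given by Lemma~\ref{transfer}. Since $p'\forces(\dot c_{\bar\alpha},\dot c_{\beta'})\in\dot O_d$, there are $\bar\sigma\in(\twolom)^{n+1}$,
$r\in R$ and $\tilde p\leq p'',r$ such that $r\forces[\bar\sigma]\sub\dot O_d$, $\sigma_k\sub s^{\tilde p}(\alpha_k)$ for $1\leq k\leq n$, and $\sigma_{n+1}\sub s^{\tilde p}(\beta')$.
The condition $r$ is fixed because it lies in $M$. So there is $q\leq p,r$ with $s^q(\alpha_k)=s^{\tilde p}(\alpha_k)$ for all $k$ and $s^q(\beta)=s^{\tilde p}(\beta')$.
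This $q$ forces $(\dot c_{\bar\alpha},\dot c_\beta)\in[\bar\sigma]\sub\dot O_d$, and the main lemma follows by density.
\end{proof}

To obtain Theorem~A, let $\lambda_m=\kappa^+$ for $m\leq n$ and $\lambda_m=\aleph_1$ for $m>n$, and let $X=C_\kappa$.
Then $X^n$ is Q by Corollary~\ref{isQ}. Since $\kappa\geq\aleph_n$, the space from Main Lemma~\ref{local} is a subspace of $X^{n+1}$, which gives (i).
Part (ii) is Main Lemma~\ref{global} for $n+1$ factors.


\section{Proof of Theorem B}

We now argue in ZFC. For $m\geq1$, call $E\sub X^m$ a {\em graph} if one of the $m$ projections $X^m\to X^{m-1}$ which forget a coordinate is one-to-one on $E$.
Here $X^0$ is a one-point space. The following is a form of the classical decomposition theorem of Sierpi\'nski and Kuratowski (see~\cite{Ku51}).

\begin{lem}\label{graphs}
If $m\geq1$ and $|X|<\aleph_m$, then $X^m$ can be partitioned into countably many graphs.
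\end{lem}

\begin{proof}
Subsets of graphs are graphs, so a cover suffices. For $m=1$ use singletons. For the step from $m$ to $m+1$ we may assume $X=\omega_m$.
For $\alpha<\omega_m$, cover $(\alpha+1)^m$ by sets $E_{\alpha,l,j}$, $1\leq l\leq m$, $j\in\omega$, such that in $E_{\alpha,l,j}$ the $l$-th entry is determined by the others.
For fixed $i,l,j$, the tuples $\bar\alpha\in X^{m+1}$ with $(\alpha_k:k\neq i)\in E_{\alpha_i,l,j}$ form a graph. Taking $i$ with $\alpha_i$ largest shows that these graphs cover $X^{m+1}$.
\end{proof}

\begin{lem}\label{stepup}
Let $X$ be a space, $m\geq1$, and $(E_j:j\in\omega)$ a partition of $X^m$ into graphs.

{\rm (i)} If $X^{m-1}$ is Q and the $E_j$ are $F_\sigma$, then all finite powers of $X$ are Q.

{\rm (ii)} If $X^{m-1}$ is $\Delta$ and there is a point-finite sequence of open sets $U_j\supseteq E_j$, then all finite powers of $X$ are $\Delta$.
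\end{lem}

\begin{proof}
It is enough to treat $X^m$, for then the hypotheses hold for $m+1$ with the sets $E_j\times X$ and $U_j\times X$.
Let $\rho_j:X^m\to X^{m-1}$ be a projection which is one-to-one on $E_j$.

(i) Any $A\sub X^m$ equals $\bigcup_j\bigl(E_j\cap\rho_j^{-1}[\rho_j[A\cap E_j]]\bigr)$, which is $F_\sigma$.

(ii) Let $(D_d:d\in\omega)$ decrease to the empty set. For each $j$, so does $(\rho_j[D_d\cap E_j]:d\in\omega)$.
Take open sets $O_{j,d}\supseteq\rho_j[D_d\cap E_j]$ which decrease in $d$ and have empty intersection, and put $O_d=\bigcup_j(U_j\cap\rho_j^{-1}[O_{j,d}])$.
Then $O_d$ is open and includes $D_d$. A given point lies in finitely many $U_j$, and for each of these $j$ it lies in $\rho_j^{-1}[O_{j,d}]$ for finitely many $d$ only.
So $\bigcap_dO_d=\emptyset$.
\end{proof}

Note that if $(E_j:j\in\omega)$ partitions a space which is $\Delta$, there always is a point-finite sequence of open sets $U_j\supseteq E_j$:
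take decreasing open sets $U_j\supseteq\bigcup_{i\geq j}E_i$ with empty intersection. Thus part (i) of Theorem~B follows, for both properties, from the two lemmas with $m=n$.

For part (ii) we use the coding trick from~\cite{Mi07}. Partition $X^{n+1}$ into graphs $E_j$, and let $E_{j,x}=\{\bar y\in X^n:(x,\bar y)\in E_j\}$.
If $X^n$ is Q, choose open sets $U_{x,(j,l)}\sub X^n$ with $X^n\sem E_{j,x}=\bigcap_lU_{x,(j,l)}$.
If $X^n$ is $\Delta$, choose for each $x$ a point-finite sequence of open sets $U_{x,j}\supseteq E_{j,x}$.
In both cases we have open sets $U_{x,t}$, where $t$ ranges over a countable set. Refine the topology of $X$ by declaring the countably many sets
\[ \{x\in X:[\bar\sigma]\cap X^n\sub U_{x,t}\} \]
to be clopen. The resulting space $Y$ is zero-dimensional, Hausdorff and second countable, hence homeomorphic to a set of reals.
Also $Y^n$ is still Q, respectively $\Delta$. Each set $U_t=\{(x,\bar y):\bar y\in U_{x,t}\}$ is open in $Y^{n+1}$.
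In the first case this makes the $E_j$ $F_\sigma$ in $Y^{n+1}$. In the second, the $U_j\supseteq E_j$ form a point-finite sequence of open sets.
Lemma~\ref{stepup} with $m=n+1$ finishes the proof.


\section{Proof of Theorem C}

We check that $(\qq(n):n\geq1)$ is admissible. The argument for $\qq_\Delta$ is identical.
Countable sets of reals have all finite powers Q, so $\qq(n)$ is uncountable. Since $X^n$ embeds into $X^{n+1}$, we have $\qq(n+1)\leq\qq(n)$.
If this inequality is strict, there is $X$ of size $\qq(n+1)$ with $X^n$ Q, and Theorem~B shows that $|X|\geq\aleph_{n+1}$.

Suppose that $\qq(n)$ is the supremum of a strictly increasing sequence of infinite cardinals $\kappa_i$, $i\in\omega$. Take $X_i$ of size $\kappa_i$ with $X_i^n$ Q.
Choose $Y_i\sub\prod_{j\geq i}X_j$ of size $\kappa_i$ on which every coordinate projection is one-to-one, and let $Y$ be the topological sum of the $Y_i$.
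Then $Y$ is homeomorphic to a set of reals of size $\qq(n)$. Its $n$-th power is the sum of the spaces $Y_{i_1}\times\dots\times Y_{i_n}$.
Each of these injects continuously into $X_j^n$ for $j=\max\{i_1,\dots,i_n\}$, and so is Q. Hence $Y^n$ is Q, a contradiction.

Conversely, assume GCH, let $(\lambda_n:n\geq1)$ be admissible, and force with the partial order $\PP$ of Section~2 for this sequence.
By Corollary~\ref{isQ}, $\qq(n)\geq\lambda_n$ in the extension. Given $n$, let $k$ be least with $\lambda_k=\lambda_n$. Either $k=1$ or $\lambda_k<\lambda_{k-1}$, and
in both cases $\lambda_k\geq\aleph_k$. By Main Lemma~\ref{global}, no set of reals of size $\lambda_k$ has a $k$-th power which is $\Delta$. Therefore
\[ \lambda_n\leq\qq(n)\leq\qq_\Delta(n)\leq\qq_\Delta(k)\leq\lambda_k=\lambda_n, \]
and Theorem~C is proved.


\end{document}
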